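\documentclass[reqno]{amsart}
\usepackage{amssymb,bbm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\id}{\mathbbm 1}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\mx}{{\rm max}}
\newcommand{\mn}{{\rm min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Green's functions by linear algebra]{Green's functions by linear algebra for first-order systems without the unique continuation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

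\begin{abstract}
Redolfi and Weikard showed that every self-adjoint relation associated with a system $Ju'+qu=wf$ with measure coefficients has a Green's function, even when initial value problems are not uniquely solvable. We give an elementary proof under the same hypotheses. It rests on a Neumann series and on the fact that a proper subspace of a vector space lies in a hyperplane. We also obtain their bound on the deficiency indices, and with it their description of symmetric restrictions, by counting the positive eigenvalues of one constant matrix.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the system
$$Ju'+qu=wf$$
of $n$ differential equations on a real interval $(a,b)$, where $J$ is constant and the entries of $q$ and $w$ are, locally, measures. At a point mass of $q$ a solution may have no continuation or many, as was already noticed by Atkinson \cite{At}. Ghatasheh and Weikard \cite{GW} developed the spectral theory under a hypothesis which excludes this. Campbell, Nguyen, and Weikard \cite{CNW} proved without that hypothesis that the maximal relation $T_\mx$ is the adjoint of the minimal relation $T_\mn$. Redolfi and Weikard \cite{RW} then showed that the deficiency indices are at most $n$, that symmetric restrictions are given by boundary conditions, and that every self-adjoint restriction of $T_\mx$ has a Green's function. We know of no other proof of these results in this generality.

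Our aim is a simpler proof of the last result, which is Theorem \ref{T:G} below. The difficulty is to bound the value $u(x)$ of a suitably normalized solution by the $L^2(w)$-norms of $u$ and $f$. In \cite{RW} this is done with the closed graph theorem. That argument draws on the completeness of $T_\mx$, known from \cite{CNW}, and on the existence and uniqueness theorem and the variation of constants formula from \cite{GW}. Our proof of the bound needs none of these. We cut $(a,b)$ into short intervals and take the initial values of $u$ on them as unknowns. The data provide linear equations, each involving finitely many unknowns, and the homogeneous equations have only the trivial solution. Each unknown can therefore be computed from finitely many equations, and this gives the bound.

The bound on the deficiency indices is derived in \cite{RW} from an analysis of block matrices which depend meromorphically on the spectral parameter. This takes up much of Sections 2--4 there. We replace it by a single application of Lagrange's identity.

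Several ingredients are borrowed. The normalization of solutions, with the argument for Lemma \ref{L:E}, is from \cite{RW}, as are the reduction to a compact interval in Theorem \ref{T:def} and the concluding use of Riesz's representation theorem. The linear algebra of systems with finitely many unknowns in each equation goes back to Toeplitz \cite{To}. For integrable coefficients it is classical to recover initial values with the help of a Gram matrix and to study deficiency indices through the signature of a boundary form; see Atkinson \cite{At}, Kogan and Rofe-Beketov \cite{KR}, and Lesch and Malamud \cite{LM}. Our point is that these ideas can be made to work without continuing solutions across the troublesome points.

Section \ref{S:pre} fixes the setting and Section \ref{S:sol} solves the equation on short intervals. Section \ref{S:sym}, which is not used afterwards, treats deficiency indices and boundary conditions. The bound is proved in Section \ref{S:L0} and Green's function is obtained in Section \ref{S:G}. An example concludes the note.

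As for notation, $u^\pm$ are the one-sided limits of $u$, and $u$ is balanced if $u=(u^++u^-)/2$. We write $X$ for the space of balanced functions $(a,b)\to\bb C^n$ of locally bounded variation. The letter $I$ always denotes a compact subinterval of $(a,b)$, and $|u|_I=\sup_{x\in I}|u(x)|$. Vectors carry the Euclidean norm and matrices the operator norm. Scalar products are linear in the second entry.

\section{Preliminaries}\label{S:pre}
Our only standing assumption is that of \cite{RW}.
\begin{hyp}
The constant $n\times n$-matrix $J$ is invertible and $J^*=-J$. The $n\times n$-matrices $q$ and $w$ have distributions of order zero on $(a,b)$ as entries, and $q=q^*$, $w\geq0$.
\end{hyp}

Let $\ip fg=\int f^*wg$ and let $\mc L^2(w)$ consist of the Borel functions with $\|f\|^2=\ip ff<\infty$. We have $\|f\|=0$ precisely when $wf=0$. Factoring out such functions gives the Hilbert space $L^2(w)$ of classes $[f]$. By the Cauchy--Schwarz inequality the total variation of the measure $wf$ on $I$ is at most $C_I\|f\|$. Set
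$$\mc T_\mx=\{(u,f)\in\mc L^2(w)\times\mc L^2(w): u\in X,\ Ju'+qu=wf\}.$$
The relation $T_\mx$ consists of the pairs $([u],[f])$ with $(u,f)\in\mc T_\mx$. Requiring $u$ to have compact support gives $T_\mn$.

If $h\in X$ solves $Jh'+qh=0$, then evaluating this measure on $\{x\}$ gives
\begin{equation}\label{jump}
B_+(x)h^+(x)=B_-(x)h^-(x),\qquad B_\pm(x)=J\pm\tfrac12q(\{x\}).
\end{equation}
Let $\Xi_0$ be the set of points where $B_+$ or $B_-$ is singular. At such a point $J^{-1}q(\{x\})$ has norm at least $2$, so each $I$ contains only finitely many of them. Fix any strictly increasing sequence $(\tau_k)_{k\in\bb Z}$ in $(a,b)$ which tends to $a$ and $b$, includes all points of $\Xi_0$, and has $q(\{\tau_0\})=0$.

\section{Solving the differential equation}\label{S:sol}
Refine $(\tau_k)$ to a strictly increasing sequence $(\sigma_j)_{j\in\bb Z}$ such that $J^{-1}q$ has total variation at most $1/2$ on each open \emph{cell} $(\sigma_j,\sigma_{j+1})$. Finitely many new points in each $[\tau_k,\tau_{k+1}]$ suffice by compactness, since for every $x$ the variation on $(x-\delta,x)\cup(x,x+\delta)$ tends to $0$ with $\delta$.

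\begin{lem}\label{L:loc}
There are $n\times n$-matrices $U_j$ with columns in $X$, $\supp U_j\subset[\sigma_j,\sigma_{j+1}]$, and $U_j^+(\sigma_j)=\id$, and there is a linear map $K:\mc L^2(w)\to X$ with $|Kf|_I\leq C_I\|f\|$ for all $I$, such that every solution $u\in X$ of $Ju'+qu=wf$ satisfies
\begin{equation}\label{rep}
u=Kf+\sum_jU_j\,u^+(\sigma_j).
\end{equation}
\end{lem}

\begin{proof}
For a finite measure $\mu$ on the $j$-th cell let $(P\mu)(x)=\mu((\sigma_j,x))+\frac12\mu(\{x\})$ be its balanced antiderivative. On this cell $u$ satisfies
\begin{equation}\label{int}
u+P(J^{-1}qu)=c+P(J^{-1}wf)
\end{equation}
with $c=u^+(\sigma_j)$. The operator $u\mapsto P(J^{-1}qu)$ has norm at most $1/2$ on the bounded Borel functions. By the Neumann series, \eqref{int} has exactly one bounded solution for any $c$ and $f$. It has the form $U_jc+Kf$ and is bounded by $2|c|+C\|f\|$. By \eqref{int} it is balanced, is of bounded variation, and tends to $c$ at $\sigma_j$.

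Do this on every cell, let $U_j$ vanish on the other cells, and assign balanced values at the points $\sigma_i$. Then \eqref{rep} holds on the cells and, both sides being balanced, everywhere.
\end{proof}

Note that $Kf$ and $U_j$ are not required to satisfy any equation at the points $\sigma_i$.

\begin{cor}\label{C:u}
Suppose $h\in X$ and $Jh'+qh=0$. If $h^+(\tau_k)=0$ or $h^-(\tau_{k+1})=0$, then $h=0$ on $(\tau_k,\tau_{k+1})$.
\end{cor}

\begin{proof}
If $h^+(\tau_k)=0$, then \eqref{rep} shows that $h$ vanishes on the first cell in $(\tau_k,\tau_{k+1})$. Since $B_\pm$ are invertible in this interval, \eqref{jump} lets us repeat the argument from cell to cell. The other case follows by reflecting the independent variable.
\end{proof}

\section{Symmetric restrictions of \texorpdfstring{$T_\mx$}{Tmax}}\label{S:sym}
Balanced functions obey the usual product rule. For $(u,f),(v,g)\in\mc T_\mx$ it gives $(v^*Ju)'=v^*wf-g^*wu$ and hence Lagrange's identity
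\begin{equation}\label{Lag}
(v^*Ju)^-(t)-(v^*Ju)^+(s)=\int_{(s,t)}(v^*wf-g^*wu),\qquad a\leq s<t\leq b.
\end{equation}
Let $D_\la=\{([u],\la[u])\in T_\mx\}$. The deficiency indices are $n_\pm=\dim D_{\pm i}$.

\begin{thm}\label{T:def}
If $\Im\la\neq0$, then $\dim D_\la\leq n$.
\end{thm}

\begin{proof}
Let $u_1,\dots,u_m$ be solutions of $Ju'+qu=\la wu$ whose classes are linearly independent in $L^2(w)$. Their Gram matrix is positive definite. It remains so if we integrate only over a sufficiently large interval $(s,t)$ with $a<s<t<b$. For every non-trivial linear combination $u$ of the $u_k$, identity \eqref{Lag} gives
$$0<\int_{(s,t)}u^*wu=\frac{(u^*Ju)^-(t)-(u^*Ju)^+(s)}{2i\Im\la}.$$
Thus the vectors $(u^+(s),u^-(t))$ form an $m$-dimensional subspace of $\bb C^{2n}$ on which the Hermitian matrix $(2i\Im\la)^{-1}\diag(-J,J)$ is positive definite. This matrix has exactly $n$ positive eigenvalues, so $m\leq n$.
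\end{proof}

Boundary conditions now come from standard extension theory, which we include for completeness. Here, and only here, we use two results also quoted in \cite{RW}. They are the identity $T_\mn^*=T_\mx$ from \cite{CNW} and the resulting von Neumann formula $T_\mx=\ov{T_\mn}\oplus D$ with $D=D_i\oplus D_{-i}$ (see \cite[Appendix B]{GW}).

The unitary map $\mc J(u,f)=(f,-u)$ takes $D$ onto itself. For $(v,g)\in D$ we may therefore choose representatives with $(g,-v)\in\mc T_\mx$. Abbreviate $(g^*Ju)^-(b)-(g^*Ju)^+(a)$ by $\{g,u\}$ and put $d=\dim D\leq2n$.

\begin{thm}
The linear relations $T$ with $\ov{T_\mn}\subset T\subset T_\mx$ and $\dim(T\ominus\ov{T_\mn})=m$ are precisely the relations
$$T=\{([u],[f])\in T_\mx:\{g_j,u\}=0\text{ for }1\leq j\leq d-m\}$$
with linearly independent $(v_j,g_j)\in D$. Such a $T$ is closed. It is symmetric if and only if the matrix $\Gamma=(\{g_j,g_k\})_{j,k}$ has rank $d-2m$, and self-adjoint if and only if, in addition, $d=2m$.
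\end{thm}

\begin{proof}
Let $y_j=(v_j,g_j)$, let $Y$ be their span, and let $M=D\ominus Y$. By \eqref{Lag} we have $\{g_j,u\}=\ip{y_j}{(u,f)}$. The boundary conditions thus define the closed space $\ov{T_\mn}\oplus M$, and every $m$-dimensional $M\subset D$ occurs. The adjoint is $T^*=T_\mx\ominus\mc JM=\ov{T_\mn}\oplus\mc JY$. Hence symmetry means $M\subset\mc JY$ and self-adjointness means $M=\mc JY$. Finally, $\Gamma_{j,k}=\ip{y_j}{\mc Jy_k}$ shows that $\rk\Gamma=d-m-\dim(M\cap\mc JY)$.
\end{proof}

\section{The space \texorpdfstring{$\mc L_0$}{L0} and point evaluations}\label{S:L0}
An element of $T_\mx$ determines the solution $u$ only up to an element of
$$\mc L_0=\{h\in X: Jh'+qh=0,\ wh=0\}.$$
We make the same choice as \cite{RW}. Put $\gamma_0u=u(\tau_0)$ and $S_0=(a,b)$ and, for $k\geq1$,
$$\gamma_{\pm k}u=u^\pm(\tau_{\pm k}),\qquad S_k=[\tau_k,b),\qquad S_{-k}=(a,\tau_{-k}].$$
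For $k\in\bb Z$ let $N_k=\{\gamma_kh:h\in\mc L_0,\ \supp h\subset S_k\}$. We call $u\in X$ \emph{normalized} if $\gamma_ku\perp N_k$ for all $k\in\bb Z$.

\begin{lem}\label{L:E}
For each $u\in X$ the set $u+\mc L_0$ contains exactly one normalized function.
\end{lem}

\begin{proof}
For $k=0,1,-1,2,-2,\dots$ in turn, subtract from the current function an $h_k\in\mc L_0$ supported in $S_k$ so that its image under $\gamma_k$ becomes orthogonal to $N_k$. This does not disturb the earlier conditions. The sum $\sum h_k$ is locally finite and so belongs to $\mc L_0$. This proves existence.

For uniqueness let $h\in\mc L_0$ be normalized. Then $h(\tau_0)\in N_0\cap N_0^\perp=\{0\}$. As $h$ is continuous at $\tau_0$, Corollary \ref{C:u} gives $h=0$ on $(\tau_{-1},\tau_1)$. If $h=0$ on $(\tau_{-k},\tau_k)$, then the functions $h\chi_{S_{\pm k}}$ are in $\mc L_0$, so that $\gamma_{\pm k}h\in N_{\pm k}\cap N_{\pm k}^\perp=\{0\}$. Hence $h=0$ on $(\tau_{-k-1},\tau_{k+1})$ and, by induction, everywhere.
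\end{proof}

We thus have a linear map $E:T_\mx\to X$ which assigns to $([u],[f])$ the normalized solution of $Ju'+qu=wf$ in $[u]$. The next theorem is the heart of the matter.

\begin{thm}\label{T:est}
For every $I$ there is a constant $C$ such that
$$|u|_I\leq C(\|u\|+\|f\|)$$
whenever $(u,f)\in\mc T_\mx$ and $u$ is normalized.
\end{thm}

\begin{proof}
By a \emph{test} we mean a linear functional on $X$ of the form
$$\ell(v)=\int g^*wv+\int\phi^*(Jv'+qv)+\sum_kz_k^*\gamma_kv,$$
where $g\in\mc L^2(w)$ has compact support, $\phi\in C_c^\infty((a,b))^n$, and $z_k\in N_k$ vanishes for all but finitely many $k$. The tests form a vector space and have three properties.
\begin{enumerate}
\item[(a)] Each test satisfies $|\ell(v)|\leq C'|v|_{I'}$ for some $C'$ and some compact interval $I'$. To see this, integrate the term containing $v'$ by parts.
\item[(b)] If $(u,f)\in\mc T_\mx$ and $u$ is normalized, then $\ell(u)=\ip gu+\ip\phi f$.
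\item[(c)] If all tests vanish at $h\in X$, then $h=0$. Indeed, the choices $g=h\chi_{I'}$ give $wh=0$, the $\phi$ give $Jh'+qh=0$, and the $z_k$ show that $h$ is normalized. Now apply Lemma \ref{L:E}.
\end{enumerate}

Let $V$ be the vector space of sequences $(r_j)_{j\in\bb Z}$ of rows $r_j\in\bb C^{1\times n}$ with finitely many non-zero terms. Apply a test $\ell$ to each column of each $U_j$. By (a) the sequence $(\ell(U_j))_j$ lies in $V$, and
$$\ell\Big(\sum_jU_jc_j\Big)=\sum_j\ell(U_j)c_j$$
for every sequence of vectors $c_j\in\bb C^n$, regardless of its growth.

We claim that every element of $V$ arises from a test. Otherwise some non-zero linear functional on $V$ annihilates all those which do. Like every linear functional on $V$, it has the form $(r_j)\mapsto\sum r_jc_j$. All tests then vanish at $h=\sum U_jc_j$. By (c) we get $c_j=h^+(\sigma_j)=0$ for all $j$, a contradiction.

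In particular, for each $j$ there is a column $\ell_j$ of $n$ tests with $\ell_j(\sum_iU_ic_i)=c_j$ for all sequences $(c_i)$. Applying $\ell_j$ to \eqref{rep} gives $u^+(\sigma_j)=\ell_j(u)-\ell_j(Kf)$, that is,
\begin{equation}\label{formula}
u=Kf+\sum_jU_j\big(\ell_j(u)-\ell_j(Kf)\big).
\end{equation}
Only finitely many $U_j$ are non-zero on $I$. By (a), (b), and Lemma \ref{L:loc} each term is bounded there by a multiple of $\|u\|+\|f\|$.
\end{proof}

Since $u'=J^{-1}(wf-qu)$, the variation of $u$ on $I$ obeys a bound of the same kind. This recovers Theorem 5.2 of \cite{RW} as well.

\section{Green's function}\label{S:G}
Let $T$ be a self-adjoint restriction of $T_\mx$ and let $\la$ belong to its resolvent set $\varrho(T)$. Thus $R_\la=(T-\la)^{-1}$ is a bounded operator on $L^2(w)$. The normalized representative of $R_\la[f]$ is
$$\mc R_\la[f]=E(R_\la[f],\la R_\la[f]+[f]).$$
The following is Theorem 6.1 of \cite{RW}.

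\begin{thm}\label{T:G}
For every $x\in(a,b)$ and $\la\in\varrho(T)$ there is a matrix-valued function $G(x,\cdot,\la)$, whose adjoint has its columns in $L^2(w)$, such that
$$(\mc R_\la[f])(x)=\int G(x,\cdot,\la)wf\qquad\text{for all }[f]\in L^2(w).$$
\end{thm}

\begin{proof}
By Theorem \ref{T:est} the components of $E(\cdot)(x)$ are bounded linear functionals on the subspace $T_\mx$ of $L^2(w)\times L^2(w)$. Riesz's representation theorem, applied in the closure of this subspace, gives matrices $\Phi_x$ and $\Psi_x$ with columns in $L^2(w)$ such that
$$E([u],[f])(x)=\int\Phi_x^*wu+\int\Psi_x^*wf.$$
Inserting the pair $(R_\la[f],\la R_\la[f]+[f])$ proves the claim with
$$G(x,\cdot,\la)^*=\Psi_x+R_\la^*(\Phi_x+\ov\la\,\Psi_x),$$
where $R_\la^*$ acts on each column.
\end{proof}

The matrices $\Phi_x$ and $\Psi_x$ depend neither on $T$ nor on $\la$. Also, self-adjointness played no role: the proof applies to every linear relation $T\subset T_\mx$ for which $(T-\la)^{-1}$ is a bounded operator on $L^2(w)$.

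\section{Example}
The tests $\ell_j$ in \eqref{formula} may have to reach far beyond the $j$-th cell. Take $(a,b)=\bb R$, $n=1$, $J=i$, and $q=0$, and let $w$ be Lebesgue measure restricted to $(0,1)$. Then $\mc L_0=\{0\}$ and every function in $X$ is normalized. If $(u,f)\in\mc T_\mx$ and $x\leq0\leq y\leq1$, we have $u(y)=u(x)-i\int_0^yf$. Integration over $y$ gives
$$u(x)=\int_0^1u(y)\,dy+i\int_0^1(1-y)f(y)\,dy.$$
So we may take $\Phi_x(y)=1$ and $\Psi_x(y)=-i(1-y)$, however far $x$ lies to the left of $0$.

This example also bears on the proof of Theorem 5.2 in \cite{RW}, which is carried out on a fixed interval $(\tau_{-m},\tau_m)$. Its last step concludes that a function vanishes on that interval because, there, it solves the homogeneous equation, is annihilated by $w$, and satisfies the normalization conditions. If $\tau_m<0$ in our example, the constant $1$ has all these properties. That step therefore needs information from outside the interval, which one could supply by using the closed graph theorem in a Fr\'echet space of functions on all of $(a,b)$. In the proof of Theorem \ref{T:est} the issue does not arise, since the tests may be supported anywhere.

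\begin{thebibliography}{9}
\bibitem{At}
F.~V. Atkinson, \emph{Discrete and continuous boundary problems}, Academic Press, New York, 1964.

\bibitem{CNW}
K.~Campbell, M.~Nguyen, and R.~Weikard, \emph{On the spectral theory for first-order systems without the unique continuation property}, Linear Multilinear Algebra \textbf{69} (2021), 2315--2323.

\bibitem{GW}
A.~Ghatasheh and R.~Weikard, \emph{Spectral theory for systems of ordinary differential equations with distributional coefficients}, J. Differential Equations \textbf{268} (2020), 2752--2801; arXiv:1807.09653.

\bibitem{KR}
V.~I. Kogan and F.~S. Rofe-Beketov, \emph{On square-integrable solutions of symmetric systems of differential equations of arbitrary order}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{74} (1974/75), 5--40.

\bibitem{LM}
M.~Lesch and M.~Malamud, \emph{On the number of square integrable solutions and self-adjointness of symmetric first order systems of differential equations}, arXiv:math/0012080.

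\bibitem{RW}
S.~Redolfi and R.~Weikard, \emph{Green's functions for first-order systems of ordinary differential equations without the unique continuation property}, Integral Equations Operator Theory \textbf{94} (2022), doi:10.1007/s00020-022-02703-6; arXiv:2301.03521.

\bibitem{To}
O.~Toeplitz, \emph{\"Uber die Aufl\"osung unendlichvieler linearer Gleichungen mit unendlichvielen Unbekannten}, Rend. Circ. Mat. Palermo \textbf{28} (1909), 88--96.
\end{thebibliography}
\end{document}
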